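\documentclass[11pt]{article}

\usepackage[margin=2cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsthm, amssymb, amsmath, esint}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\subset}{\subseteq}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\hB}{\hat{B}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}

\begin{document}

\begin{center}
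{\Large A short derivation of Darcy's law in randomly perforated domains}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{center}
\begin{minipage}[c]{15cm}
{\small
{\bf Abstract:} We give a short, self-contained proof of Giunti's theorem on the Poisson and Stokes problems in a domain perforated by Poisson distributed balls, with spacing $\eps$ and random radii $\eps^\alpha\rho$, $\alpha\in(1,3)$. A variance identity bounds the energy of the solution with the sharp constant. A test function with matching energy is obtained by applying one explicit cut-off to one hole after another. The argument is the same for the two equations and gives slightly more than the original one: the convergence to Darcy's law holds in $L^2$, for sources in $L^2$, and the condition $\E[\rho^{3/\alpha}]<+\infty$ suffices for the Stokes system as well.}
\end{minipage}
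\end{center}

\bigskip

This paper concerns slow viscous flow through a dilute cloud of random obstacles, in the regime where the friction of the obstacles dominates the viscous term. The obstacles are balls which may overlap and whose sizes range over many scales.

\smallskip

Let $\alpha\in(1,3)$ and let $D\subset\R^3$ be a bounded Lipschitz domain. Let $\Phi$ be a Poisson point process on $\R^3$ of intensity $\lambda>0$, marked with independent copies $\{\rho_z\}_{z\in\Phi}$ of a random variable $\rho\geq1$ such that
\begin{equation}\label{moment}
\E\bigl[\rho^{\frac3\alpha}\bigr]<+\infty .
\end{equation}
For $\eps\in(0,1)$, the holes and the perforated domain are
\begin{equation}\label{holes}
H^\eps:=\bigcup_{z\in\Phi\cap\frac1\eps D}\overline{B_{\eps^\alpha\rho_z}(\eps z)},\qquad D^\eps:=D\setminus H^\eps .
\end{equation}
We denote by $u_\eps\in H^1_0(D^\eps)$, extended by zero, the weak solution of the Poisson problem
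\begin{equation}\label{poisson}
-\Delta u_\eps=f\quad\text{in $D^\eps$},\qquad u_\eps=0\quad\text{on $\partial D^\eps$},
\end{equation}
or of the Stokes system
\begin{equation}\label{stokes}
-\Delta u_\eps+\nabla p_\eps=f,\quad \nabla\cdot u_\eps=0\quad\text{in $D^\eps$},\qquad u_\eps=0\quad\text{on $\partial D^\eps$}.
\end{equation}

\bigskip

For periodic holes these problems go back to Cioranescu and Murat \cite{CM} and Allaire \cite{Allaire}. The critical value $\alpha=3$ produces an additional term of order zero in the equation, while $\alpha\in(1,3)$ leads to Darcy's law. Random overlapping holes with $\alpha=3$ were treated by Giunti, H\"ofer and Vel\'azquez \cite{GHV} for \eqref{poisson} and by Giunti and H\"ofer \cite{GH} for \eqref{stokes}. Incompressibility makes the second case much harder, because cutting off a divergence-free field around one hole may destroy its vanishing on another. In \cite{GH} this is overcome by a delicate covering of the clusters by finitely many families of balls, at the price of an extra moment of the radii.

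\smallskip

The range $\alpha\in(1,3)$ was settled by Giunti \cite{Giunti}, by combining the constructions of \cite{GHV,GH} with the quantitative estimates of \cite{G}. We know of no other proof. Later works on related random problems rely on the geometric lemmas of \cite{GH}, as in \cite{BLMO}, or treat holes which with high probability do not overlap, as in \cite{HJ,HH}.

\bigskip

We prove the following form of the main theorem of \cite{Giunti}.

\begin{thm}\label{t.main}
Assume \eqref{moment} and set $\sigma_\eps:=\eps^{-\frac{3-\alpha}{2}}$.
\begin{itemize}
\item[(a)] If $f\in L^2(D)$ and $u_\eps$ solves \eqref{poisson}, then
$$
\lim_{\eps\downarrow0}\E\Bigl[\int_D|\sigma_\eps^2u_\eps-kf|^2\Bigr]=0,\qquad k:=(4\pi\lambda\E[\rho])^{-1}.
$$
\item[(b)] If $f\in L^2(D;\R^3)$ and $u_\eps$ solves \eqref{stokes}, then
$$
\lim_{\eps\downarrow0}\E\Bigl[\int_D|\sigma_\eps^2u_\eps-K(f-\nabla p^*)|^2\Bigr]=0,\qquad K:=(6\pi\lambda\E[\rho])^{-1},
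$$
where $p^*\in H^1(D)$ is the weak solution with mean zero of
$$
\nabla\cdot(\nabla p^*-f)=0\quad\text{in $D$},\qquad(\nabla p^*-f)\cdot\nu=0\quad\text{on $\partial D$}.
$$
\end{itemize}
\end{thm}

In \cite{Giunti} the domain is $C^{1,1}$ and star-shaped, $f\in L^q(D)$ with $q>2$, and the convergence is in $L^p$ with $p<2$. That statement follows from Theorem \ref{t.main} by H\"older's inequality. Moreover, the proof of (b) in \cite{Giunti} assumes $\E[\rho^{3/\alpha+\beta}]<+\infty$ for some $\beta>0$, which is not needed here.

\bigskip

Our proof compares $\sigma_\eps^2u_\eps$ with a single test function in the energy norm. It rests on two estimates with matching constants.

\smallskip

The first one bounds the energy of the solution (Lemma \ref{l.energy}). We put a uniform force on the boundary of each hole. The sum of these forces does no work on $u_\eps$, and its mean is close to a multiple of the source. Its variance is, by the Poisson property, the expected sum of the self-energies of the spheres, whether or not they overlap. Trial forces of this kind appear in the variational bounds on permeability of Doi \cite{Doi} and of Rubinstein and Torquato \cite{RT}, and they are related to the monopole approximation of \cite{HJ}.

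\smallskip

The second one provides the test function (Lemma \ref{l.test}). From \cite{GH} we take two ideas: a cluster contains only boundedly many holes of comparable size, and one should cut off iteratively on balls enlarged by a bounded factor. The simplification is that we do not prevent the cut-offs from interfering with each other. A greedy choice of the enlargements ensures that two balls which meet have very different sizes. Working from large balls to small ones, the later cut-offs then consume only a thin safety margin around the earlier holes. They also amplify the field by no more than a small power of the radius, so the number of scales need not be bounded. This is why no extra moment is required.

\begin{rem}
The proof uses no splitting into good and bad holes, no covering lemma for clusters, no auxiliary Stokes problems in annuli, no Voronoi tessellation, no convergence rate for the capacity density and no weak compactness. Apart from standard facts on Sobolev spaces, we quote only the Helmholtz decomposition, Stokes' solution for the sphere, the moment formula for Poisson processes and Hoeffding's inequality.
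\end{rem}

Section \ref{s.setting} fixes the notation and states two elementary lemmas, one on the radii and one on a single ball. Section \ref{s.uniform} contains the energy bound and a Poincar\'e inequality. In Section \ref{s.proof} we prove Theorem \ref{t.main} and construct the test function. The two elementary lemmas are proved in Section \ref{s.appendix}.

\section{Setting and notation}\label{s.setting}

We list the centres and radii of the balls in \eqref{holes} as $\xi_i=(x_i,r_i)$, $i=1,\dots,N$, and set
$$
r:=\eps^\alpha\rho,\qquad \gamma:=\tfrac3\alpha\in(1,3),\qquad \ell:=\sigma_\eps^{-1}=\eps^{\frac{3-\alpha}2}.
$$
Note that $\ell\to0$ and $\eps/\ell=\eps^{\frac{\alpha-1}2}\to0$. The points $\xi_i$ form a Poisson process on $D\times(0,+\infty)$ with the finite intensity measure $\Pi:=\lambda\eps^{-3}\,\d x\otimes\mathrm{Law}(r)$. Hence, for $h$ non-negative or integrable \cite[Chapter 4]{LP},
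\begin{equation}\label{mecke}
\E\Bigl[\sum_{i_1,\dots,i_n\text{ distinct}}h(\xi_{i_1},\dots,\xi_{i_n})\Bigr]=\int h\,\d\Pi^{\otimes n}.
\end{equation}
If $h$ is square integrable with values in a separable Hilbert space, expanding the square and using \eqref{mecke} with $n=1,2$ gives
\begin{equation}\label{variance}
\E\Bigl[\Bigl\|\sum_ih(\xi_i)-\int h\,\d\Pi\Bigr\|^2\Bigr]=\int\|h\|^2\,\d\Pi .
\end{equation}

\subsection{Notation}
For functions and fields, $\|\cdot\|$ is the norm of $L^2(\R^3)$, and functions on $D$ are extended by zero. We write $B_s:=B_s(0)$. The symbol $\lesssim$ hides constants which depend only on $\alpha$, $\lambda$, $D$ and the law of $\rho$, unless stated otherwise.

\smallskip

The two cases are treated together. In case (a), \emph{admissible} means scalar, and we set $c_*:=4\pi$ and $g:=f$. In case (b), \emph{admissible} means $\R^3$-valued and divergence-free, and we set $c_*:=6\pi$ and $g:=f-\nabla p^*$. Let $V$ be the Hilbert space of admissible $v\in H^1_0(D)$, with norm $\|\nabla v\|$, and let
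$$
V_\eps:=V\cap H^1_0(D^\eps),\qquad U_\eps:=\sigma_\eps^2u_\eps,\qquad\mu:=c_*\lambda\E[\rho].
$$
Since divergence-free fields in $H^1_0(D)$ are orthogonal to $\nabla p^*$, in both cases $U_\eps$ is the element of $V_\eps$ with
\begin{equation}\label{weak}
\ell^2\int\nabla U_\eps\cdot\nabla v=\int g\cdot v\qquad\text{for all $v\in V_\eps$}.
\end{equation}
Theorem \ref{t.main} states that $\E[\|U_\eps-g/\mu\|^2]\to0$.

\smallskip

We shall use that $g$ is an $L^2$-limit of admissible functions in $C_0^\infty(D)$. In case (b) this is the Helmholtz decomposition: the $L^2$-closure of the divergence-free fields in $C_0^\infty(D;\R^3)$ is the orthogonal complement of $\nabla H^1(D)$ \cite[Section III.1]{Galdi}, and $g$ lies in this complement by the definition of $p^*$.

\subsection{On the assumption on the radii}
We fix an integer $M$ with $M(3-\gamma)>\gamma$. The next lemma contains all that we need from \eqref{moment}, besides $\E[\rho]<+\infty$.

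\begin{lem}\label{l.radii}
\begin{itemize}
\item[(i)] For every $b>\gamma$ we have $\eps^{-3}\E[(r\wedge1)^b]\to0$ as $\eps\downarrow0$.
\item[(ii)] Fix $A\geq1$ and $t\in(0,1]$. Let $\G_\eps$ be the event that, for every $i$,
\begin{equation}\label{sparse}
r_i\leq t\qquad\text{and}\qquad\#\bigl\{j\neq i\,:\,r_j\geq r_i,\ |x_j-x_i|\leq Ar_i\bigr\}<M .
\end{equation}
Then $\P(\G_\eps)\to1$ as $\eps\downarrow0$.
\end{itemize}
\end{lem}

\subsection{A single hole}
The constant $c_*$ is the capacity of the unit ball. It enters the proof through the two parts of the following lemma.

\begin{lem}\label{l.ball}
\begin{itemize}
\item[(i)] For all $v\in V$, $x\in\R^3$ and $s>0$, the mean $S_{x,s}v:=\fint_{\partial B_s(x)}v$ satisfies
$$c_*\,s\,|S_{x,s}v|^2\leq\|\nabla v\|^2.$$
\item[(ii)] For every $\delta>0$ there are $\tau\in(0,1)$, $L\geq2$, $C_0\geq1$ and a linear map $T$ from the smooth admissible functions on $\R^3$ to themselves such that:
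\begin{itemize}
\item[(T1)] $Tv=0$ in $B_{1+\tau}$. The difference $Tv-v$ is compactly supported in $B_L$, and it vanishes identically if $v=0$ in $B_L$.
\item[(T2)] $\sup_{B_L}(|Tv|+|\nabla Tv|)\leq C_0\sup_{B_L}(|v|+|\nabla v|)$.
\item[(T3)] $\|\nabla Te\|^2\leq(c_*+\delta)|e|^2$ for every constant $e$.
\end{itemize}
\end{itemize}
\end{lem}

\section{Uniform bounds}\label{s.uniform}

\begin{lem}\label{l.energy}
We have $\ \limsup_{\eps\downarrow0}\E\bigl[\ell^2\|\nabla U_\eps\|^2\bigr]\leq\mu^{-1}\|g\|^2$.
\end{lem}

\begin{lem}\label{l.poincare}
There are events $\Oc_\eps$ with $\ell^{-4}\,\P(\Oc_\eps^c)\to0$ such that, on $\Oc_\eps$,
$$
\|v\|\lesssim\ell\,\|\nabla v\|\qquad\text{for all $v\in H^1_0(D^\eps)$}.
$$
\end{lem}

\begin{proof}[Proof of Lemma \ref{l.energy}]
Let $m_\eps:=\lambda\E[\rho\1_{r\leq\eps}]$. Since $\alpha>1$, we have $m_\eps\to\lambda\E[\rho]$. Fix a Borel representative of $g$ and define the following elements of the dual space $V^*$:
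$$
h(x,s):=\1_{s\leq\eps}\,s\,g(x)\cdot S_{x,s},\qquad F:=\sum_ih(x_i,r_i),\qquad\bar F:=\int h\,\d\Pi .
$$
By Lemma \ref{l.ball}(i), $\|h(x,s)\|_{V^*}^2\leq c_*^{-1}\1_{s\leq\eps}\,s\,|g(x)|^2$. As $\ell^2\eps^{-3}r=\rho$, identity \eqref{variance} gives
\begin{equation}\label{var.F}
\E\bigl[\ell^2\|F-\bar F\|_{V^*}^2\bigr]\leq c_*^{-1}m_\eps\|g\|^2 .
\end{equation}
For every fixed $v\in V$,
$$
\ell^2\bar F(v)=\lambda\,\E\Bigl[\rho\,\1_{r\leq\eps}\int_Dg(x)\cdot S_{x,r}v\,\d x\Bigr].
$$
Averaging $\|v(\cdot+y)-v\|\leq|y|\,\|\nabla v\|$ over $y\in\partial B_s$ shows that $\|S_{\cdot,s}v-v\|\leq s\|\nabla v\|$. Therefore
\begin{equation}\label{mean.F}
\Bigl|\ell^2\bar F(v)-m_\eps\int g\cdot v\Bigr|\leq m_\eps\,\eps\,\|g\|\,\|\nabla v\|\qquad\text{for all $v\in V$}.
\end{equation}
The function $U_\eps$ vanishes on every hole, so $F(U_\eps)=0$. Using \eqref{weak} and \eqref{mean.F} with $v=U_\eps$, we find
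$$
\ell^2\|\nabla U_\eps\|^2=\int g\cdot U_\eps\leq\Bigl(\frac{\ell^2}{m_\eps}\|F-\bar F\|_{V^*}+\eps\|g\|\Bigr)\|\nabla U_\eps\| .
$$
We divide by $\ell\|\nabla U_\eps\|$, take the $L^2(\P)$-norm and insert \eqref{var.F}:
$$
\E\bigl[\ell^2\|\nabla U_\eps\|^2\bigr]^{\frac12}\leq\bigl((c_*m_\eps)^{-\frac12}+\eps/\ell\bigr)\|g\| .
$$
The right-hand side tends to $\mu^{-\frac12}\|g\|$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l.poincare}]
Let $Q$ be a cube, $X\subset Q$ a set of positive measure and $\bar v:=\fint_Qv$. H\"older's inequality gives $|X|^{\frac12}|\bar v|\leq\|v\|_{L^2(X)}+|X|^{\frac13}\|v-\bar v\|_{L^6(Q)}$. Together with the Sobolev inequality $\|v-\bar v\|_{L^6(Q)}\lesssim\|\nabla v\|_{L^2(Q)}$, this implies
\begin{equation}\label{cube}
\int_Q|v|^2\lesssim\frac{|Q|}{|X|}\int_X|v|^2+\frac{|Q|}{|X|^{1/3}}\int_Q|\nabla v|^2 .
\end{equation}
We apply this on two scales.

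\smallskip

Tile $\R^3$ by cubes $Q'$ of side $\eps$, and call $Q'$ \emph{occupied} if it contains a point $y\in\eps\Phi$. In that case every $v\in H^1_0(D^\eps)$ vanishes on a set $X\subset B_{\eps^\alpha}(y)$ with $|X|\gtrsim\eps^{3\alpha}$. Indeed, if $y\in D$ we take the whole ball, since $\rho\geq1$. If $y\notin D$ we take $B_{\eps^\alpha}(y)\setminus D$ and use that $D$ is Lipschitz. Applying \eqref{cube} in the concentric cube $3Q'$, we get
\begin{equation}\label{occupied}
\int_{Q'}|v|^2\lesssim\eps^{3-\alpha}\int_{3Q'}|\nabla v|^2=\ell^2\int_{3Q'}|\nabla v|^2\qquad\text{if $Q'$ is occupied}.
\end{equation}

Now group the small cubes into cubes $Q$ of side $n\eps$, where $n:=\lceil\ell/\eps\rceil$. The small cubes are occupied independently, with probability $\theta:=1-e^{-\lambda}$. Let $\Oc_\eps$ be the event that each $Q$ meeting $D$ contains at least $\theta n^3/2$ occupied cubes. By Hoeffding's inequality \cite{Hoeffding}, a given $Q$ fails to do so with probability at most $\exp(-\theta^2n^3/2)$. Thus $\P(\Oc_\eps^c)\lesssim\ell^{-3}\exp(-\theta^2n^3/2)$, which decays faster than any power of $\eps$ because $n\geq\eps^{-\frac{\alpha-1}2}$.

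On $\Oc_\eps$ we apply \eqref{cube} in each $Q$ meeting $D$, with $X$ the union of its occupied cubes. Here $|Q|/|X|\leq2/\theta$ and $|Q|/|X|^{1/3}\lesssim\ell^2$. Summing over $Q$ and using \eqref{occupied} and the bounded overlap of the cubes $3Q'$ proves the lemma.
\end{proof}

\section{Proof of Theorem \ref{t.main}}\label{s.proof}

The counterpart of Lemma \ref{l.energy} is the following.

\begin{lem}\label{l.test}
Let $\phi\in C_0^\infty(D)$ be admissible and let $\delta>0$. There are random functions $\phi_\eps\in V_\eps$ such that
$$
\lim_{\eps\downarrow0}\E\bigl[\|\phi_\eps-\phi\|^2\bigr]=0,\qquad\limsup_{\eps\downarrow0}\E\bigl[\ell^2\|\nabla\phi_\eps\|^2\bigr]\leq(c_*+\delta)\lambda\E[\rho]\,\|\phi\|^2 .
$$
\end{lem}

\begin{proof}[Proof of Theorem \ref{t.main}]
Let $\phi$, $\delta$ and $\phi_\eps$ be as in Lemma \ref{l.test}. By \eqref{weak} with $v=\phi_\eps$,
$$
\ell^2\|\nabla(U_\eps-\phi_\eps)\|^2=\ell^2\|\nabla U_\eps\|^2-2\int g\cdot\phi_\eps+\ell^2\|\nabla\phi_\eps\|^2 .
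$$
Lemmas \ref{l.energy} and \ref{l.test} thus yield
\begin{align*}
\limsup_{\eps\downarrow0}\E\bigl[\ell^2\|\nabla(U_\eps-\phi_\eps)\|^2\bigr]&\leq\mu^{-1}\|g\|^2-2\int g\cdot\phi+\mu\|\phi\|^2+\delta\lambda\E[\rho]\|\phi\|^2\\
&=\mu\|\phi-g/\mu\|^2+\delta\lambda\E[\rho]\|\phi\|^2 .
\end{align*}
On $\Oc_\eps$, Lemma \ref{l.poincare} gives
$$
\|U_\eps-g/\mu\|^2\lesssim\ell^2\|\nabla(U_\eps-\phi_\eps)\|^2+\|\phi_\eps-\phi\|^2+\|\phi-g/\mu\|^2 .
$$
For every realization, \eqref{weak} and the Poincar\'e inequality in $D$ give $\|U_\eps\|\lesssim\ell^{-2}\|g\|$. The contribution of $\Oc_\eps^c$ to $\E[\|U_\eps-g/\mu\|^2]$ is therefore $\lesssim\ell^{-4}\P(\Oc_\eps^c)\|g\|^2\to0$. Altogether,
$$
\limsup_{\eps\downarrow0}\E\bigl[\|U_\eps-g/\mu\|^2\bigr]\lesssim\|\phi-g/\mu\|^2+\delta\|\phi\|^2,
$$
with a constant independent of $\phi$ and $\delta$. We let $\delta\downarrow0$ and then $\phi\to g/\mu$ in $L^2(D)$.
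\end{proof}

\subsection{Proof of Lemma \ref{l.test}}

By homogeneity we may assume that $|\phi|+|\nabla\phi|\leq1$. Let $T$, $\tau$, $L$, $C_0$ be given by Lemma \ref{l.ball}(ii), and set
\begin{equation}\label{constants}
\eta:=\frac{3-\gamma}4,\qquad\Lambda:=\max\Bigl\{\frac{8L}\tau,\ C_0^{1/\eta}\Bigr\},\qquad A:=2L\Lambda^{2M}.
\end{equation}
In particular $3-2\eta>\gamma$ and $\Lambda\geq2$. Choose $t>0$ with $At<\min\{1,\dist(\supp\phi,\partial D)\}$, and let $\G_\eps$ be the event of Lemma \ref{l.radii}(ii). Outside $\G_\eps$ we set $\phi_\eps:=0$. In Steps 1--4 we fix a realization in $\G_\eps$. Ties in the orderings below are broken by the lexicographic order of the centres, which makes the construction measurable. In this subsection, implicit constants may also depend on $\delta$.

\bigskip

\noindent\textit{Step 1. (Enlarging the holes)} We choose radii $s_i\in\{r_i,\Lambda^2r_i,\dots,\Lambda^{2(M-1)}r_i\}$ such that the balls $\hB_i:=B_{Ls_i}(x_i)$ satisfy
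\begin{equation}\label{separation}
i\neq j,\quad\hB_i\cap\hB_j\neq\emptyset\qquad\Longrightarrow\qquad s_i/s_j\notin(\Lambda^{-1},\Lambda).
\end{equation}
To do so, we go through the holes in order of decreasing $r_i$ and let $s_i$ be the smallest of the $M$ candidates that is compatible, in the sense of \eqref{separation}, with the choices already made. An earlier hole $j$ excludes at most one candidate, since any two candidates differ by a factor of at least $\Lambda^2$. If it does exclude one, then
$$
r_j\geq r_i\qquad\text{and}\qquad|x_i-x_j|\leq L(1+\Lambda)\Lambda^{2(M-1)}r_i\leq Ar_i .
$$
By \eqref{sparse} there are fewer than $M$ such holes, so some candidate is available.

\smallskip

We now relabel the holes so that $s_1\geq\dots\geq s_N$, and note that $4Ls_i\leq At<1$ for all $i$. We write $j\prec i$ if $j<i$ and $\hB_j\cap\hB_i\neq\emptyset$. Then
\begin{equation}\label{prec}
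j\prec i\qquad\Longrightarrow\qquad s_i\leq s_j/\Lambda\quad\text{and}\quad|x_i-x_j|\leq2Ls_j\leq Ar_j .
\end{equation}
The influence of the other holes on the $i$-th one will be measured by
$$
W_i:=\sum_{j\neq i}r_j^{-2\eta}\,\1_{|x_i-x_j|\leq Ar_j}.
$$
If $W_i\neq0$, then $W_i\geq1$. If $W_i=0$, then no candidate was excluded, so $s_i=r_i$, and by \eqref{prec} there is no $j\prec i$.

\bigskip

\noindent\textit{Step 2. (Construction of $\phi_\eps$)} Let $T_i$ be the operator $T$ centred at $x_i$ and rescaled by $s_i$, that is, $(T_iv)(x_i+s_i\,\cdot):=T[v(x_i+s_i\,\cdot)]$. We define
$$
\phi^{(0)}:=\phi,\qquad\phi^{(i)}:=T_i\phi^{(i-1)},\qquad\phi_\eps:=\phi^{(N)}.
$$
These functions are smooth and admissible on $\R^3$. We show that $\phi_\eps$ is compactly supported in $D^\eps$, so that $\phi_\eps\in V_\eps$.

\smallskip

By (T1), if $\phi^{(j)}(y)\neq0=\phi^{(j-1)}(y)$, then $y\in\hB_j$ and $\phi^{(j-1)}(y')\neq0$ for some $y'\in\hB_j$. Suppose that $\phi_\eps(x)\neq0=\phi^{(i)}(x)$ for some $i\geq0$. We apply this observation backwards from $j=N$ to $j=i+1$, starting at $y=x$ and moving from $y$ to $y'$ whenever $\phi^{(j-1)}(y)=0$. This produces a chain
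$$
i<j_1\prec j_2\prec\dots\prec j_m,\qquad\phi^{(i)}\not\equiv0\ \text{ in $\hB_{j_1}$},\qquad x\in\hB_{j_m}.
$$
By \eqref{prec} the radii along the chain decrease at least by a factor $2$ at each step. Hence
\begin{equation}\label{chain}
|y-x|\leq4Ls_j\qquad\text{for every $j\in\{j_1,\dots,j_m\}$ and every $y\in\hB_j$}.
\end{equation}
For $i=0$ this shows that $\supp\phi_\eps$ lies within distance $At$ of $\supp\phi$, and thus in $D$.

\smallskip

Let now $i\geq1$ and $|x-x_i|<(1+\frac\tau2)s_i$, and suppose that $\phi_\eps(x)\neq0$. By (T1), $\phi^{(i)}$ vanishes in $Z_i:=B_{(1+\tau)s_i}(x_i)\subset\hB_i$. So there is a chain as above, and its first ball is not contained in $Z_i$. Let $\hB_j$ be the last ball of the chain that is not contained in $Z_i$. It meets $Z_i$, because it contains $x$ or meets the next ball. Thus $i\prec j$, and by \eqref{chain}, \eqref{prec} and \eqref{constants} all points of $\hB_j$ lie within distance $4Ls_i/\Lambda\leq\tau s_i/2$ of $x$. This gives $\hB_j\subset Z_i$, a contradiction. Since $s_i\geq r_i$, we conclude that $\phi_\eps$ vanishes in a neighbourhood of every hole.

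\bigskip

\noindent\textit{Step 3. (Pointwise bounds)} Let $a_i:=\sup_{\hB_i}(|\phi^{(i)}|+s_i|\nabla\phi^{(i)}|)$. At a point of $\hB_i$, the value and the gradient of $\phi^{(i-1)}$ are those of $\phi^{(j)}$, where $j<i$ is the last index for which $\hB_j$ contains the point. If there is no such index, they are those of $\phi$. Since $s_i\leq s_j\leq1$, property (T2) yields
\begin{equation}\label{recursion}
a_i\leq C_0\max\bigl\{1,\ \max_{j\prec i}a_j\bigr\}.
\end{equation}
It follows by induction that
\begin{equation}\label{amplitude}
a_i\leq C_0\,s_i^{-\eta}.
\end{equation}
Indeed $1\leq s_i^{-\eta}$, and for $j\prec i$ the induction hypothesis, \eqref{prec} and \eqref{constants} give $a_j\leq C_0\Lambda^{-\eta}s_i^{-\eta}\leq s_i^{-\eta}$. We insert \eqref{amplitude} back into \eqref{recursion} and use $s_j\geq r_j$ and \eqref{prec} to obtain
\begin{equation}\label{amplitude.W}
a_i^2\leq C_0^4\max\{1,W_i\}.
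\end{equation}

\bigskip

\noindent\textit{Step 4. (Integral bounds)} Outside the balls $\hB_i$, the value and the gradient of $\phi_\eps$ are those of $\phi$. At any other point they are those of $\phi^{(i)}$, where $\hB_i$ is the last ball containing the point. Together with \eqref{amplitude} and $r_i\leq s_i\lesssim r_i$, this gives
\begin{equation}\label{L2.bound}
\|\phi_\eps-\phi\|^2\lesssim\sum_ir_i^{3-2\eta},\qquad\|\nabla\phi_\eps\|^2\leq\|\nabla\phi\|^2+\sum_i\int_{\hB_i}|\nabla\phi^{(i)}|^2 .
\end{equation}
If $W_i\neq0$, then \eqref{amplitude.W} yields $\int_{\hB_i}|\nabla\phi^{(i)}|^2\lesssim s_ia_i^2\lesssim r_iW_i$. If $W_i=0$, then $s_i=r_i$ and $\phi^{(i-1)}=\phi$ in $\hB_i$. In this ball we thus have
$$
\phi^{(i)}=T_i[\phi(x_i)]+T_i[\phi-\phi(x_i)].
$$
By (T3) and scaling, the first term has Dirichlet energy at most $(c_*+\delta)r_i|\phi(x_i)|^2$. By (T2), the gradient of the second term is bounded by $C_0(L+1)$ in $\hB_i$, so its norm in $L^2(\hB_i)$ is $\lesssim r_i^{3/2}$. Combining the two cases, we find a constant $C$ independent of $\eps$ and of the realization such that
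\begin{equation}\label{H1.bound}
\|\nabla\phi_\eps\|^2\leq\|\nabla\phi\|^2+(c_*+\delta)\sum_ir_i|\phi(x_i)|^2+C\sum_i\bigl(r_i^2+r_iW_i\bigr).
\end{equation}

\bigskip

\noindent\textit{Step 5. (Expectations)} Recall that on $\G_\eps$ all radii are at most $1$, and that $\ell^2\eps^{-3}r=\rho$. By \eqref{L2.bound}, \eqref{mecke} and Lemma \ref{l.radii},
$$
\E\bigl[\|\phi_\eps-\phi\|^2\bigr]\lesssim\P(\G_\eps^c)\|\phi\|^2+\eps^{-3}\E\bigl[(r\wedge1)^{3-2\eta}\bigr]\to0 .
$$
For the sums in \eqref{H1.bound}, formula \eqref{mecke} with $n=1$ and $n=2$ gives
\begin{align*}
\E\Bigl[\ell^2\sum_ir_i|\phi(x_i)|^2\Bigr]&=\lambda\E[\rho]\,\|\phi\|^2,\\
\E\Bigl[\1_{\G_\eps}\,\ell^2\sum_ir_i^2\Bigr]&\lesssim\E\bigl[\rho\,(r\wedge1)\bigr],\\
\E\Bigl[\1_{\G_\eps}\,\ell^2\sum_ir_iW_i\Bigr]&\lesssim\ell^2\eps^{-6}\,\E[r]\;\E\bigl[r^{-2\eta}|B_{Ar}|\1_{r\leq1}\bigr]\lesssim\eps^{-3}\E\bigl[(r\wedge1)^{3-2\eta}\bigr].
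\end{align*}
The second line tends to zero by dominated convergence, and the third by Lemma \ref{l.radii}(i). Since also $\ell^2\|\nabla\phi\|^2\to0$, Lemma \ref{l.test} follows. \qed

\section{Appendix}\label{s.appendix}

\begin{proof}[Proof of Lemma \ref{l.radii}]
Since $\eps^{-3}r^\gamma=\rho^\gamma$, we have $\eps^{-3}(r\wedge1)^b\leq\rho^\gamma(\eps^\alpha\rho\wedge1)^{b-\gamma}$. Part (i) follows from \eqref{moment} by dominated convergence.

\smallskip

For (ii), the expected number of holes with $r_i>t$ is at most $\lambda|D|t^{-3}\eps^{-3}\E[(r\wedge1)^3]$, which tends to zero by (i). Next, Markov's inequality gives $\P(r\geq s)\leq\eps^3s^{-\gamma}\E[\rho^\gamma]$. Hence, for all $x$ and $s$,
$$
\Pi\bigl(B_{As}(x)\times[s,+\infty)\bigr)\lesssim A^3s^{3-\gamma}.
$$
Consider the tuples $(i,j_1,\dots,j_M)$ of distinct indices such that $r_i\leq1$ and $j_1,\dots,j_M$ belong to the set in \eqref{sparse}. By \eqref{mecke} with $n=M+1$, their expected number is
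$$
\lesssim A^{3M}\eps^{-3}\E\bigl[(r\wedge1)^{M(3-\gamma)}\bigr].
$$
This tends to zero by (i) and the choice of $M$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l.ball}]
For a function $\chi$ on $\R^3$ and a constant $e$, define the admissible function
$$
w_e^\chi:=\chi e\quad\text{in case (a)},\qquad w_e^\chi:=\curl\bigl(\tfrac12\chi\,e\times x\bigr)=\chi e+\tfrac12\nabla\chi\times(e\times x)\quad\text{in case (b)}.
$$
Let $\chi_0:=1$ in $B_1$ and, for $|x|\geq1$,
$$
\chi_0(x):=\frac1{|x|}\quad\text{in case (a)},\qquad\chi_0(x):=\frac3{2|x|}-\frac1{2|x|^3}\quad\text{in case (b)}.
$$
The function $\chi_0$ is Lipschitz in case (a) and of class $C^{1,1}$ in case (b). Set $w_e:=w_e^{\chi_0}$, so that $w_e=e$ in $B_1$, and write $\nu:=x/|x|$.

\smallskip

\textit{Part (i).} In case (a), $w_e$ is harmonic for $|x|>1$, and its exterior normal derivative on $\partial B_1$ is $\partial_\nu w_e=-e$. In case (b), $w_e$ is Stokes' solution for the translating sphere: for $|x|>1$,
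$$
w_e=\Bigl(\frac3{4|x|}+\frac1{4|x|^3}\Bigr)e+\Bigl(\frac3{4|x|}-\frac3{4|x|^3}\Bigr)(e\cdot\nu)\nu,\qquad q_e:=\frac{3\,e\cdot\nu}{2|x|^2},\qquad-\Delta w_e+\nabla q_e=0 .
$$
Differentiating, we find $\partial_\nu w_e-q_e\nu=-\frac32e$ on $\partial B_1$. In both cases, an integration by parts outside $B_1$ gives
$$
\int\nabla w_e\cdot\nabla v=c_*\,e\cdot\fint_{\partial B_1}v
$$
for every admissible $v\in H^1(\R^3)$ with compact support. By the decay of $w_e$, the same holds for $v=w_e$, so that $\|\nabla w_e\|^2=c_*|e|^2$. Choosing $e=\fint_{\partial B_1}v$ and applying the Cauchy--Schwarz inequality, we obtain $c_*|\fint_{\partial B_1}v|^2\leq\|\nabla v\|^2$. Part (i) follows by translation and scaling.

\smallskip

\textit{Part (ii).} We first find $\tau\in(0,1)$, $L\geq2$ and $\chi\in C_0^\infty(B_L)$ such that
\begin{equation}\label{profile}
\chi=1\ \text{ in $B_{1+\tau}$},\qquad\|\nabla w_e^\chi\|^2\leq(c_*+\delta)|e|^2\quad\text{for all $e$}.
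\end{equation}
The map $\chi\mapsto w_e^\chi$ is linear, and $\|\nabla w_e^\chi\|\lesssim|e|\,[\chi]$, where $[\chi]:=\|\nabla\chi\|$ in case (a) and $[\chi]:=\|\nabla\chi\|+\|\,|x|\nabla^2\chi\|$ in case (b). We start from $\chi_0(\cdot/(1+2\tau))$, for which the energy is $(1+2\tau)c_*|e|^2$, and fix $\tau$ with $2\tau c_*<\delta$. Since $|\nabla^j\chi_0|\lesssim|x|^{-1-j}$ for $|x|>1$ and $j\leq2$, a smooth cut-off at a large radius $R$ changes this function by $O(R^{-1/2})$ in the seminorm $[\,\cdot\,]$. A mollification on a small scale, less than $\tau$, changes the result by an arbitrarily small amount. This proves \eqref{profile}.

In case (a) we set $Tv:=(1-\chi)v$. In case (b) we use the vector potential of Poincar\'e's lemma,
$$
Pv(x):=b(x)\times x,\qquad b(x):=\int_0^1s\,v(sx)\,\d s .
$$
As $\nabla\cdot b=0$, we have $\curl Pv=2b+(x\cdot\nabla)b=\int_0^1\frac{\d}{\d s}\bigl(s^2v(sx)\bigr)\d s=v$. We set
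$$
Tv:=v-\curl(\chi\,Pv)=(1-\chi)v-\nabla\chi\times Pv .
$$
The first expression shows that $Tv$ is divergence-free. The second one gives (T1) and (T2), because in $B_L$ the potential $Pv$ depends only on the values of $v$ in $B_L$, and $\|Pv\|_{C^1(B_L)}\lesssim L\|v\|_{C^1(B_L)}$. In case (a) these properties are immediate. Finally, $Pe=\frac12e\times x$ for a constant $e$. In both cases we therefore have $Te=e-w_e^\chi$, and (T3) is \eqref{profile}.
\end{proof}

\end{document}
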